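# Parallel Longest Increasing Subsequence, Simplified

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper revisits parallel algorithms for the longest increasing subsequence (LIS) problem. For $n$ objects with LIS length $k$, Gu, Men, Shen, Sun and Wan (SPAA 2023) showed that an LIS can be found in $O(n\log k)$ work, $O(k\log n)$ span and $O(n)$ space. We give a shorter, self-contained proof. We keep their tournament tree, but whenever a traversal skips a subtree, it records the object that caused the skip. These records both produce an LIS and determine the number of rounds, so no reconstruction procedure is needed. The work bound follows by counting visits to each node.

The same traversal solves weighted LIS in $O(n\log n)$ work and $O(k\log n+\log^2 n)$ span. This improves their weighted bound and replaces their parallel van Emde Boas trees with plain arrays.

## 1 Introduction

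This paper gives simple proofs for the parallel longest increasing subsequence problem (LIS) and its weighted version (WLIS). The input is a sequence $A_{1..n}$ of comparable objects. LIS asks for a strictly increasing subsequence of maximum length, and $k$ denotes that length. In WLIS, object $A_i$ has a weight $w_i$, and the goal is to maximize the total weight. Both problems obey the dynamic programming (DP) recurrence

$$dp[i]=w_i+\max\Big(0,\ \max_{j<i,\ A_j<A_i}dp[j]\Big),\tag{1}$$

where $w_i=1$ for LIS.

Sequentially, LIS takes $O(n\log k)$ work [10]. The main theorem of Gu et al. [9] matches this work with span nearly linear in $k$. We reprove it in full.

**Theorem 1.1 (LIS).** *There is a deterministic comparison-based algorithm that outputs an LIS using $O(n\log k)$ work, $O(k\log n)$ span and $O(n)$ space. It does not need to know $k$.*

The algorithm of [9] repeatedly deletes all prefix minima, which it finds by a pruned traversal of a tournament tree. We use that traversal too, and change the argument around it in two ways.

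**A skipped subtree supplies a predecessor.** The traversal skips a subtree when some earlier object is smaller than everything in it. That object is deleted in the current round, so it is a valid predecessor for anything in the subtree that is deleted in the next round. Storing it at the root of the subtree takes one assignment.

**The work is counted by node.** There are $k$ rounds, and a node is entered only in rounds that delete one of its leaves. A node with $s$ leaves is therefore entered at most $\min(s,k)$ times.

The table compares the resulting proof with that of [9], which is the simplest earlier proof we know.

| Step | Gu et al. [9] | This paper |
|---|---|---|
| There are $k$ rounds | Induction characterizing the objects of each DP value | The output has one object from each round |
| Work | A cited $O(m\log(n/m))$ bound on the ancestors of $m$ leaves, then concavity over the rounds | At most $\min(s,k)$ entries per node |
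| Output | Two traversals per round to pack the deleted objects, two further lemmas, and parallel merging of consecutive rounds | Follow the recorded predecessors |

For WLIS, Gu et al. obtain $O(n\log n\log\log n)$ work, $O(k\log^2 n)$ span and $O(n\log n)$ space by developing batch-parallel van Emde Boas (vEB) trees. They leave work-efficiency open. We prove a stronger bound without vEB trees.

**Theorem 1.2 (WLIS).** *There is a deterministic algorithm that outputs a maximum-weight increasing subsequence using $O(n\log n)$ work, $O(k\log n+\log^2 n)$ span and $O(n\log n)$ space.*

Section 3 proves Theorem 1.1 without using any outside result. Section 4 proves Theorem 1.2. We do not address the separate theorem of [9] on vEB trees themselves.

## 2 Preliminaries

**Notation and Computational Model.** As in [9], we use the binary-forking model [3]. A thread runs RAM instructions on a shared memory, and may fork two threads and wait for both. ***Work*** counts all instructions, and ***span*** counts those on a longest dependence chain. Comparing objects, and adding or comparing weights, costs $O(1)$. We need no atomic operations. Inside asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

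**Ties.** Of two equal objects, we regard the later one as smaller. This does not change which subsequences are strictly increasing, so we assume that all objects are distinct. Each object carries its index. The words *before* and *left* refer to positions, and $<$ compares values. The symbols $\pm\infty$ are sentinels.

**Tournament Tree.** Let $N<2n$ be the least power of two that is at least $n$. Place the objects, in input order, in the first $n$ leaves of a complete binary tree with $N$ leaves. An object is ***live*** until it is deleted. Each node $v$ stores $m(v)$, the smallest live object in its subtree, or $+\infty$ if there is none. Building the two subtrees in parallel constructs the tree in $O(n)$ work and $O(\log n)$ span.

## 3 Longest Increasing Subsequence

The algorithm runs in rounds $r=1,2,\dots$. In statements about a round, "live" means live at the start of that round.

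**Definition 3.1.** For an object $x$ that is live in round $r$, let $b_r(x)$ be the smallest live object before $x$, or $+\infty$ if there is none. We call $x$ a ***prefix-min*** object of round $r$ if $x<b_r(x)$. We also set $b_0(x)=-\infty$.

Since objects are only deleted, $b_r(x)$ is nondecreasing in $r$.

Algorithm 1 gives each node one extra field, its ***tag***. A call to Peel ***stops*** at $v$ if it returns on Line 7, and ***enters*** $v$ otherwise.

**Algorithm 1: The parallel LIS algorithm**

```
 1  build the tournament tree, with every tag equal to −∞
 2  while m(root) ≠ +∞ do
 3      z ← m(root)
 4      Peel(root, +∞, −∞)                            // one round
 5  return z, pred[z], pred[pred[z]], ... (until −∞), in reverse order

 6  function Peel(v, t, p)
 7      if t ≤ m(v) then { tag(v) ← t; return }       // record the cause
 8      p ← max(p, tag(v))
 9      if v is a leaf then { pred[m(v)] ← p; m(v) ← +∞ }    // delete
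10      else
11          t' ← min(t, m(left(v)))
12          in parallel: Peel(left(v), t, p) and Peel(right(v), t', p)
13          m(v) ← min(m(left(v)), m(right(v)))
```

**Lemma 3.1.** *(a) Round $r$ enters exactly the nodes whose subtrees contain a prefix-min object. In particular, it deletes exactly the prefix-min objects. (b) If round $r$ deletes $x$, then $\mathit{pred}[x]=b_{r-1}(x)$.*

*Proof.* Parallel calls work on disjoint subtrees, and $m(v)$ changes only at the end of the call at $v$, where it is brought up to date. Lines 7 and 11 thus read values from the start of the round. By induction down the tree, the argument $t$ at $v$ is the smallest live object to the left of $v$'s subtree, or $+\infty$ if there is none.

(a) If $x$ is prefix-min, then $m(v)\le x<t$ at each node $v$ on the path from the root to $x$, so all these nodes are entered. Conversely, if $m(v)<t$, then the object $m(v)$ is smaller than every live object before it, so it is prefix-min.

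(b) When a round $\rho$ stops at $v$, we have $t\le m(v)$. Hence the tag it writes equals $b_\rho(x)$ for every live $x$ in $v$'s subtree. So when round $r$ walks down to $x$, each tag on the path is $b_\rho(x)$ for some $0\le\rho<r$. One of these tags is $b_{r-1}(x)$. This is clear for $r=1$, and for $r>1$ it holds because round $r-1$ did not delete $x$ and so stopped somewhere on the path. Since $b_\rho(x)$ is nondecreasing in $\rho$, Line 8 selects $b_{r-1}(x)$. ∎

*Proof of Theorem 1.1.* Each round deletes the smallest live object, so the loop ends after some number $R$ of rounds, and $z$ is deleted in round $R$.

**Correctness.** Suppose $x$ is deleted in round $r>1$. It was not prefix-min in round $r-1$, so $\mathit{pred}[x]=b_{r-1}(x)$ is an earlier and smaller object. That object was the minimum of a prefix of the live sequence, so it was deleted in round $r-1$. Objects deleted in round 1 have $\mathit{pred}=-\infty$. Line 5 therefore returns an increasing subsequence of length $R$.

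No increasing subsequence is longer. Indeed, the objects deleted in one round form a decreasing sequence, so an increasing subsequence contains at most one of them. Thus $R=k$, and the output is an LIS.

**Work.** A node with $s$ leaves is entered at most once per round, and it loses an object each time. It is therefore entered at most $\min(s,k)$ times. There are $N/s$ such nodes for each power of two $s\le N$, so the total number of entries is at most

$$\sum_{s=1,2,4,\dots,N}\frac Ns\min(s,k)\ \le\ N(1+\log_2k)+2N .$$

Here each term with $s\le k$ equals $N$, and the other terms form a geometric series with sum less than $2N$. Every call either enters the root or is one of the two calls made by an entered node. Each call does $O(1)$ work of its own, so the work is $O(n\log k)$.

**Span and space.** Each of the $k$ rounds is a recursion of depth $O(\log n)$, and Line 5 takes $O(k)$ steps. The span is $O(k\log n)$. The tree, the array $\mathit{pred}$ and the pending calls (at most one per node) occupy $O(n)$ space. ∎

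The algorithm also yields all the DP values. An object cannot be deleted while an earlier, smaller object is live, and its $\mathit{pred}$ chain has one object from each earlier round. So the round that deletes an object equals its $dp$ value.

**Example.** Take $A=(4,7,5,8,2,6,3,9)$, and name each node by its original leaves. The table omits tags written on empty subtrees. The output is $4,5,6,9$.

| Round | Deleted objects (with $\mathit{pred}$) | Tags written |
|---|---|---|
| 1 | 4, 2 | [7] and [5,8] get 4; [6] and [3,9] get 2 |
| 2 | 7 (4), 5 (4), 3 (2) | [8] and [2,6] get 5; [9] gets 3 |
| 3 | 8 (5), 6 (5) | [3,9] gets 6 |
| 4 | 9 (6) | none |

## 4 Weighted Longest Increasing Subsequence

With weights, the round of an object no longer determines its $dp$ value, and we must evaluate the maximum in Eq. (1). Gu et al. do this with a dynamic two-dimensional search structure. Our observation is that, at a node $v$, a query only ever concerns objects smaller than $m(v)$. All such objects have been deleted, so their values are final. An append-only array of prefix maxima is therefore enough.

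We use two standard primitives. Merging two sorted arrays of total length $s$, and computing all prefix maxima of $s$ values, each take $O(s)$ work and $O(\log s)$ span [4].

**Sorted Arrays.** For each node $v$, let $S_v$ list the input objects in its subtree in increasing order. Let $c_v(x)$ be the number of objects in $S_v$ smaller than $x$, so that $c_v(+\infty)=|S_v|$. For $0\le c\le|S_v|$, define

$$P_v[c]=\max\big(\{0\}\cup\{dp[y]: y\text{ is among the first }c\text{ objects of }S_v\}\big).$$

Let $L(x)$ be the set of left siblings of the nodes on the path from the root to $x$. Their subtrees partition the objects before $x$, so Eq. (1) becomes

$$dp[x]=w_x+\max\Big(0,\ \max_{u\in L(x)}P_u[c_u(x)]\Big).\tag{2}$$

One merge sort along the tree builds every $S_v$. For each $x\in S_v$ we store $c_v(x)$, which is its position in $S_v$ minus one, in a table indexed by $x$ and the level of $v$. This gives $c_v(m(v))$ in $O(1)$ time. It also gives $c_u(x)$ for $u\in L(x)$ in $O(1)$ time: if $u$ has parent $v$ and sibling $u'$, then $c_u(x)=c_v(x)-c_{u'}(x)$.

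Algorithm 2 fills each $P_v$ from left to right, and $f(v)$ is the last index filled so far. Tags play no role here.

**Algorithm 2: The parallel WLIS algorithm**

```
 1  build the tournament tree and all S_v; set P_v[0] ← 0 and f(v) ← 0
 2  while m(root) ≠ +∞ do
 3      run one round of Peel; mark each node that it enters, and
            compute dp[x] by Eq. (2) when it deletes x
 4      Extend(root)

 5  function Extend(v)
 6      if v is unmarked then return
 7      unmark v
 8      in parallel:
 9          fill P_v[f(v)+1 .. c_v(m(v))] by a prefix-max computation
                starting from P_v[f(v)], then set f(v) ← c_v(m(v))
10          Extend(u) for each child u of v
```

**Lemma 4.1.** *Between iterations of the loop, every deleted object has its correct $dp$ value. Moreover, every node $v$ has $f(v)=c_v(m(v))$, and $P_v[0..f(v)]$ is correct.*

*Proof.* Initially nothing is deleted and $c_v(m(v))=0$, so the claim holds. Assume it holds at the start of a round that deletes $x$. By Lemma 3.1(a), $x$ is prefix-min. So at the start of the round, $x<m(u)$ for each $u\in L(x)$, and hence $c_u(x)\le f(u)$. Eq. (2) thus reads only filled entries, and it computes $dp[x]$ correctly.

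After Line 3, every object of $S_v$ smaller than the new $m(v)$ has been deleted, so Line 9 reads only correct $dp$ values. The value $m(v)$ has changed only at marked nodes. Extend reaches all of them, because every ancestor of a marked node is marked. ∎

*Proof of Theorem 1.2.* By Lemma 4.1, all $dp$ values are correct at the end. To output a subsequence, store with each maximum an object that attains it, or a null pointer if the maximum is 0. Then follow these pointers from an object of largest $dp$ value. They trace an increasing subsequence backwards, so this takes at most $k$ steps.

The arrays and the position table have total size $O(n\log n)$. The merge sort costs $O(n\log n)$ work and $O(\log^2n)$ span. Extend is called at the same nodes as Peel, so both traversals make $O(n\log k)$ calls in total. Eq. (2) costs $O(\log n)$ per object, and each entry of each $P_v$ is filled once. The total work is $O(n\log n)$.

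In one round, Line 3 descends the tree and evaluates Eq. (2) at the deleted leaves in parallel. Line 4 descends the tree again and runs all the prefix-max computations in parallel. Both have $O(\log n)$ span, and there are $k$ rounds. The total span is $O(k\log n+\log^2n)$. ∎

## 5 Related Work

The sequential comparison complexity of LIS is $\Theta(n\log n)$ in the worst case [8, 10]. In parallel, Nakashima and Fujiwara [14] gave algorithms for patience sorting, one of which takes $O(k(n/p+\log n))$ time on $p$ processors. Shen et al. [15] achieved $O(n\log^3n)$ work with high probability and $O(k\log^2n)$ span for both LIS and WLIS. Algorithms based on unit-Monge matrices [5, 11] have sublinear span for every $k$, and polylogarithmic span in the case of [5], at the price of more work.

The closest work is Gu et al. [9]. Theorem 1.1 is theirs, and so is the pruned traversal that remains when the tags and predecessors are removed from Algorithm 1. Ding, Gu and Sun [7] later derived the same algorithm from a general DP framework, keeping the tournament tree for the cost bound.

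Several ingredients of our proofs are classical. Repeatedly deleting minimal elements is the argument behind Mirsky's theorem [12], and here the layers are the piles of patience sorting [1]. Zariski and Kratter [16] give a recent account of this connection. Our tags follow the folklore technique of recording a range update at the root of a subtree. The count $\min(s,k)$ is the one familiar from merge sort on inputs with few distinct keys (cf. [13]). Eq. (2) is the usual divide-and-conquer decomposition for dominance problems [2], and storing positions to avoid binary searches is in the spirit of fractional cascading [6].

Our contribution is to read the LIS off the pruning decisions, to analyze the traversal by node, and to use the tournament minima to schedule the prefix maxima for WLIS. We have not found these arguments, or the bound of Theorem 1.2, in earlier work.

## 6 Conclusion

We proved the $O(n\log k)$ work, $O(k\log n)$ span and $O(n)$ space bounds for parallel LIS using one recursive procedure, one lemma and one sum. Adding an array of prefix maxima to each node gives a WLIS algorithm with $O(n\log n)$ work and no vEB trees. We have not implemented either algorithm. It would be interesting to know whether an equally simple method solves WLIS with the bounds of Theorem 1.1.
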